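# Stiefel-Whitney classes of Euler functions and acyclic carriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu and McCrory proved that the Stiefel-Whitney classes of manifolds extend uniquely to natural transformations from subanalytic Euler functions to mod 2 homology. A short proof of their theorem is given. Independence of the triangulation and naturality come from one acyclic carrier argument. The formula for manifolds comes from one local index computation, valid for every triangulation. We also recover the comparison with Chern classes and the conormal formula.

&nbsp;

We give a simple proof of the existence and uniqueness theorem of Fu and McCrory [FMc, 4.15]. It says that there is exactly one way to assign mod 2 homology classes to compactly supported Euler functions which is additive, commutes with pushforward, and gives the duals of the Stiefel-Whitney classes on manifolds. We prove it for all subanalytic sets and maps (Theorem 4.1).

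Two approaches to this theorem are known to us. That of Fu and McCrory rests on the conormal cycle and a specialization theorem for it; see [Sch] for the formulation by characteristic cycles. The other is Sullivan's combinatorial approach [S], developed in the piecewise-linear category by Akin [A] and by Fulton and MacPherson [FM]. Subanalytic maps need not be triangulable, so more is required to use it here. As assembled for varieties in [FMc, 1.1], it calls on a mapping cylinder argument, the subanalytic Hauptvermutung [SY], a triangulation which is both smooth and subanalytic, and the theorem of Halperin and Toledo [HT].

We keep Sullivan's chains and use none of these results. The main point is Lemma 2.3. Mod 2 constructible functions form an ungraded complex under the link operator, and any two local, augmentation-preserving chain maps from this complex to singular chains are homotopic. So two triangulations can be compared without a common linear subdivision, and a map need not be made simplicial. Besides textbook topology, the existence proof uses only subanalytic triangulation and cell decomposition. Uniqueness follows, as in [FMc], from Thom's representability theorem. Section 5, which is not needed for the theorem, deduces the conormal formula from the same lemma.

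## 1. Euler functions

Stiefel [St] proposed, and Whitney [W] confirmed, that the $i$-simplices of the barycentric subdivision of a triangulated $d$-manifold add up to a cycle dual to $w^{d-i}$. Sullivan [S] saw that this chain is a cycle whenever all links have even Euler characteristic, as they do in a real analytic variety. Euler functions are the constructible functions satisfying the same condition. The facts about them in this section are known ([Sc], [MP, §1]).

Functions, chains and Euler characteristics take values in $\mathbb Z/2$ unless the context says otherwise. Subanalytic maps are continuous, and analytic manifolds are embedded as closed submanifolds of Euclidean spaces. A *simplex* $\sigma$ is an open simplex, and $\partial\sigma=\bar\sigma\setminus\sigma$.

For a subanalytic set $X$, let $CF(X)$ be the vector space of functions $1_A$, where $A$ is subanalytic and $\operatorname{spt}1_A=\bar A$ is a compact subset of $X$. We use two standard results.

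**1.1 Triangulation** [Co, 4.5]. *Given a compact subanalytic set $X$, finitely many subanalytic subsets, and a subanalytic map $g:X\to\mathbb R$, there are a finite simplicial complex $K$ and a subanalytic homeomorphism $|K|\cong X$ under which each subset is a union of simplices and $g$ is affine on each simplex.*

We identify $|K|$ with $X$, and write $CF(K)$ for the span of the functions $1_\sigma$, $\sigma\in K$.

**1.2 Euler characteristic** [D, Ch. 4, §2]. *The parity $\chi(A)=\chi(1_A)$ of the number of cells in a decomposition of $A$ defines a linear form on $CF(X)$, equal to $1$ on each simplex of each triangulation. If $f:X\to Y$ is subanalytic, the formula*
$$(f_*\alpha)(y)=\chi\bigl(\alpha\cdot 1_{f^{-1}(y)}\bigr)$$
*defines a linear map $f_*:CF(X)\to CF(Y)$, and $\chi f_*=\chi$.*

Applying the last identity over each point gives $(g\circ f)_*=g_*f_*$.

**1.3 Definition.** The *link* of $\alpha\in CF(X)$ is the function
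$$(\Lambda\alpha)(x)=\chi\bigl(\alpha\cdot1_{S_\epsilon(x)}\bigr),$$
where $S_\epsilon(x)$ is a sufficiently small sphere about $x$. The *dual* of $\alpha$ is $D\alpha=\alpha+\Lambda\alpha$. We call $\alpha$ *Euler* if $\Lambda\alpha=0$, and we write $F(X)$ for the group of Euler functions in $CF(X)$.

If $A$ is compact and $x\in A$, then (1.1), applied to the distance from $x$, shows that near $x$ the set $A$ is a cone on $A\cap S_\epsilon(x)$. Hence
$$(D1_A)(x)=\chi(A,A\setminus\{x\}).\tag{1.4}$$
Such functions $1_A$ span $CF(X)$, so $\Lambda$ is well defined and does not depend on the embedding. By (1.4), $1_A$ is Euler if $A$ is a compact topological manifold without boundary.

**1.5 Proposition.** (1) *For each simplex $\sigma$ of a subanalytic triangulation, $\Lambda1_\sigma=1_{\partial\sigma}$. Moreover $\Lambda\Lambda=0$.*

(2) *For each subanalytic map $f$, we have $\Lambda f_*=f_*\Lambda$.*

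*Proof.* By (1.4), $\Lambda1_{\bar\sigma}=1_{\partial\sigma}$ and $\Lambda1_{\partial\sigma}=0$. This gives (1).

For (2), fix $\alpha$ and $y$, and put $g(x)=|f(x)-y|$. By (1.2), for small $\epsilon>0$,
$$(\Lambda f_*\alpha)(y)=\chi\bigl(\alpha\cdot 1_{g^{-1}(\epsilon)}\bigr),\qquad (f_*\Lambda\alpha)(y)=\chi\bigl(\Lambda\alpha\cdot1_{g^{-1}(0)}\bigr).$$
By (1.1) we may take $\alpha=1_\sigma$, with $g$ affine on $\bar\sigma$. We must then compare $\sigma\cap g^{-1}(\epsilon)$ with $\partial\sigma\cap g^{-1}(0)$. If $g$ vanishes at some but not all vertices of $\sigma$, these sets are an open cell and a closed face, and both have $\chi=1$. Otherwise the first is empty and the second is empty or a sphere, and both have $\chi=0$. ∎

In particular, $F$ is a functor from subanalytic sets to abelian groups.

## 2. Stiefel chains

For a space $Y$, let $C_\bullet(Y)=\prod_{i\ge0}C_i(Y)$ be the group of singular chains of mixed dimension. Let $\deg:C_\bullet(Y)\to\mathbb Z/2$ be the augmentation of the $0$-dimensional component.

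**2.1 Definition.** Let $K$ be a subanalytic triangulation of a compact set. A linear map $u:CF(K)\to C_\bullet(Y)$ is *admissible* if
$$\partial u=u\Lambda,\qquad \deg u=\chi .$$

If $u$ is admissible and $\alpha$ is Euler, then each component $u_i(\alpha)$ is a cycle.

A *flag* of $K$ is a set of simplices $\sigma_0<\dots<\sigma_i$ totally ordered by the face relation. It determines an ordered simplex of the barycentric subdivision $K'$, and hence a singular simplex $[\sigma_0,\dots,\sigma_i]$. The *Stiefel chain* of $\alpha\in CF(K)$ is
$$s^K(\alpha)=\sum_{i\ge 0}\ \sum_{\sigma_0<\dots<\sigma_i}\alpha(\sigma_i)\,[\sigma_0,\dots,\sigma_i].$$
It is a chain in $\operatorname{spt}\alpha$. The following is the usual count behind Sullivan's definition (*cf.* [S], [A], [FM]).

**2.2 Proposition.** *The map $s^K$ is admissible.*

*Proof.* The chain $s^K(1_\sigma)$ is the sum of the flags ending in $\sigma$. Its $0$-dimensional component is one point, so its degree is $1=\chi(1_\sigma)$.

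In its boundary, deletion of the last term produces each flag ending in a proper face of $\sigma$ exactly once. These flags add up to $s^K(1_{\partial\sigma})$. A flag ending in $\sigma$ occurs in the boundary once for each way of inserting a simplex before its first term or between two consecutive terms. Each such gap admits $2^m-2$ insertions for some $m\ge1$, so these occurrences cancel. ∎

The next lemma is the classical acyclic carrier argument, with $\Lambda$ in place of the boundary operator of the source.

**2.3 Lemma.** *Let $u,u':CF(K)\to C_\bullet(Y)$ be admissible. Suppose there are contractible subsets $Y_\sigma\subset Y$, $\sigma\in K$, such that $Y_\tau\subset Y_\sigma$ for $\tau<\sigma$, and such that $u(1_\sigma)$ and $u'(1_\sigma)$ are chains in $Y_\sigma$. Then $u(\alpha)$ is homologous to $u'(\alpha)$ for every Euler function $\alpha\in CF(K)$.*

*Proof.* We construct a linear map $h:CF(K)\to C_\bullet(Y)$ with
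$$\partial h+h\Lambda=u+u',$$
such that $h(1_\sigma)$ lies in $Y_\sigma$ and has no $0$-dimensional component. Suppose this has been done on the proper faces of $\sigma$. By (1.5)(1), the chain $z=(u+u'+h\Lambda)1_\sigma$ is defined and lies in $Y_\sigma$. It has degree $0$, and
$$\partial z=(u+u'+\partial h)\Lambda1_\sigma=h\Lambda\Lambda1_\sigma=0 .$$
Since $Y_\sigma$ is contractible, $z$ bounds a chain in $Y_\sigma$ with no $0$-dimensional component. Take this chain as $h(1_\sigma)$.

If $\Lambda\alpha=0$, then $u(\alpha)+u'(\alpha)=\partial h(\alpha)$. ∎

**2.4 Definition.** Given $\alpha\in F(X)$, choose a subanalytic triangulation $K$ of a compact subset of $X$ with $\alpha\in CF(K)$. The $i$th *Stiefel-Whitney class* of $\alpha$ is
$$w_i(\alpha)=[s_i^K(\alpha)]\in H_i(X).$$

**2.5 Proposition.** *The class $w_i(\alpha)$ is independent of $K$ and additive in $\alpha$.*

*Proof.* Given two choices $K_1$, $K_2$, take a triangulation $L$ of $|K_1|\cup|K_2|$ in which every simplex of each $K_j$ is a union of simplices. It need not be a linear subdivision of either. Then $CF(K_j)\subset CF(L)$, and (2.3) applies to $s^{K_j}$ and $s^L|CF(K_j)$, with $Y_\sigma=\bar\sigma$. So $K_1$, $L$ and $K_2$ give the same class. Additivity follows by using one triangulation for both functions. ∎

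**2.6 Theorem.** *If $f:X\to Y$ is subanalytic and $\alpha\in F(X)$, then $f_*w_i(\alpha)=w_i(f_*\alpha)$.*

*Proof.* Replacing $X$ by $\operatorname{spt}\alpha$ and $Y$ by its image, we may assume both are compact. Cover $Y$ by the open vertex stars of some triangulation. By repeated subdivision, choose a triangulation $K$ of $X$ such that $\alpha\in CF(K)$ and each $f(\bar\sigma)$ lies in one of these stars.

Let $Y_\sigma$ be the intersection of all the vertex stars containing $f(\bar\sigma)$. It is the open star of a simplex, hence contractible, and $Y_\tau\subset Y_\sigma$ for $\tau<\sigma$.

Now choose a triangulation $L$ of $Y$ such that $f_*1_\sigma\in CF(L)$ for all $\sigma\in K$. The two maps
$$f_\#\circ s^K,\ \ s^L\circ f_*:\ CF(K)\to C_\bullet(Y)$$
are admissible, by (2.2), (1.2) and (1.5)(2). Both send $1_\sigma$ to a chain in $f(\bar\sigma)\subset Y_\sigma$. Apply (2.3). ∎

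## 3. Manifolds

It remains to compute $w_i(1_X)$ for a manifold $X$. For smooth triangulations the answer is Whitney's theorem ([W], [Ch], [HT], [BM]), and it has been extended to homology manifolds ([Ta], [V]). We give a direct proof for an arbitrary triangulation. The use of vector fields which degenerate on a skeleton goes back to Whitney and to Halperin and Toledo. The use of polynomials in the dimension of a simplex is taken from Banchoff [B] and McCrory [Mc]. The lemma below lets us compute the local index without differentiating.

For a smooth $d$-manifold $O$, the Thom class of the tangent bundle corresponds, by $(y,z)\mapsto\exp_z^{-1}(y)$, to the *diagonal class*
$$U_O\in H^d(O\times O,\ O\times O\setminus\Delta).$$
This class is compatible with restriction to open subsets. Its pullback by $x\mapsto(x,o)$ generates $H^d(O,O\setminus\{o\})$. If $O$ is connected, $U_O$ is the only nonzero element of its group, by the Thom isomorphism [MS, §11].

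**3.1 Lemma.** *Suppose the connected manifold $O$ is, as a topological space, a product $O_1\times O_2$. Let $o=(o_1,o_2)$, and define $\Psi:O\to O\times O$ by*
$$\Psi(x_1,x_2)=\bigl((x_1,o_2),(o_1,x_2)\bigr).$$
*Then $\Psi^*U_O$ generates $H^d(O,O\setminus\{o\})$.*

*Proof.* Exchanging the two factors $O_2$ of $O\times O$ is a homeomorphism which preserves the diagonal, so it fixes $U_O$. It turns $\Psi$ into the map $x\mapsto(x,o)$. ∎

We also use Poincaré duality in the form $H^{m-i}(N,N\setminus Z)\cong H_i^{BM}(Z)$, where $Z$ is a closed subpolyhedron of an $m$-manifold $N$ and $H^{BM}$ is Borel-Moore homology. This isomorphism is compatible with enlarging $Z$ and with restriction to open subsets of $N$ [Br, V.9].

**3.2 Theorem.** *Let $K$ be any triangulation of a compact smooth $d$-manifold $X$ without boundary, and let $0\le i\le d$. Then the sum of the $i$-simplices of $K'$ represents $[X]\frown w^{d-i}(X)$.*

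*Proof.* We construct a simplicial cycle in this class and show that all its coefficients are $1$.

*Step 1. A family of vector fields.* A point $x\in X$ has barycentric coordinates $(x_\sigma)_{\sigma\in K}$ with respect to $K'$. The simplices $\sigma$ with $x_\sigma\neq0$ form a flag, so they have distinct dimensions. Let $P\cong\mathbb R^{i+1}$ be the space of real polynomials of degree at most $i+1$, modulo constants. For $p\in P$, let $p\cdot x$ be the point with coordinates proportional to
$$e^{p(\dim\sigma)}x_\sigma ,$$
and put $\Phi(x,p)=(p\cdot x,\,(-p)\cdot x)$.

Give $X$ a Riemannian metric, and let $\Sigma$ be a small round sphere about $0$ in $P$. For $p\in\Sigma$ set
$$v(x,p)=\exp_x^{-1}(p\cdot x)-\exp_x^{-1}((-p)\cdot x)\in T_xX .$$
This vector vanishes exactly when $\Phi(x,p)\in\Delta$. Moreover,
$$v^*(\text{Thom class of }TX)=\Phi^*U_X\tag{1}$$
in cohomology relative to the complement of the zero set. To see this, slide the base point of the two exponential maps along the short geodesic from $x$ to $(-p)\cdot x$. The zero set does not change, and $v$ becomes the composite of $\Phi$ with $(y,z)\mapsto\exp_z^{-1}(y)$.

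Since $v$ is odd in $p$, it is a continuous section of $TX\otimes\lambda$ over $X\times\mathbb P^i$, where $\mathbb P^i=\Sigma/\pm$ and $\lambda$ is the tautological line bundle.

*Step 2. A simplicial cycle.* We have $v(x,p)=0$ if and only if $p(\dim\sigma)$ has the same value for all $\sigma$ with $x_\sigma\ne0$. A nonconstant polynomial of degree at most $i+1$ takes each value at most $i+1$ times. So the zeros of $v$ lie over the $i$-skeleton $A$ of $K'$, and $v$ pulls the Thom class back to a relative Euler class
$$e\in H^d\bigl((X,X\setminus A)\times\mathbb P^i\bigr)\cong H_i(A\times\mathbb P^i).$$
Let $z$ be its projection to $H_i(A)$, which is the group of simplicial $i$-cycles of $K'$. The absolute Euler class is
$$w^d(TX\otimes\lambda)=\sum_j w^{d-j}(X)\times w^1(\lambda)^j .$$
After capping with $[X\times\mathbb P^i]$, only the term $j=i$ survives projection to $X$. Thus $z$ represents $[X]\frown w^{d-i}(X)$.

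Fix an $i$-simplex $S$ of $K'$, with open star $O$. Then $O\cap A=S$. The coefficient of $S$ in $z$ is the image of the restriction of $e$ under the isomorphisms
$$H^d\bigl((O,O\setminus S)\times\mathbb P^i\bigr)\cong H_i^{BM}(S\times\mathbb P^i)\cong H_i^{BM}(S)=\mathbb Z/2 .$$
So it suffices to show that this restriction is nonzero.

*Step 3. The star is a product.* Let $S$ correspond to the flag $\sigma_0<\dots<\sigma_i$, and put $k_j=\dim\sigma_j$. Represent elements of $P$ by polynomials vanishing at $k_0$. Let $q\in\Sigma$ be the positive multiple of $\prod_j(t-k_j)$. On $O$ use the coordinates
$$r_j=\log(x_{\sigma_j}/x_{\sigma_0})\quad(1\le j\le i),\qquad y_\tau=x_\tau/x_{\sigma_0},$$
where $\tau$ runs over the other simplices of $K$ comparable with every $\sigma_j$. These identify $O$ with $\mathbb R^i\times Q$, where $Q$ is the cone of nonnegative vectors $y$ whose support is a flag or is empty. Let $o$ denote the origin.

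For each such $\tau$ we have $q(\dim\tau)\ne0$. Let $Q_\pm\subset Q$ consist of the vectors supported where $\pm q(\dim\tau)>0$. If $q$ has opposite signs at $\dim\tau$ and $\dim\tau'$, then some root $k_j$ lies between these numbers. Hence $\sigma_j$ lies between $\tau$ and $\tau'$, and so $\tau$ and $\tau'$ are comparable. Therefore
$$O=\mathbb R^i\times Q_+\times Q_- .$$
In these coordinates $p$ translates $r$ by $r(p)=(p(k_1),\dots,p(k_i))$, and it multiplies $y_\tau$ by $e^{p(\dim\tau)}$.

*Step 4. The local index.* Restrict $v$ to $W=(\{0\}\times Q)\times\mathbb P^i$. This is a topological $d$-manifold, being locally $Q\times\mathbb R^i\cong O$. The only zero of $v$ on $W$ is $(o,[q])$.

The linear map $p\mapsto r(p)$ has kernel $\mathbb Rq$, so it is a chart on $\Sigma$ near $q$. It identifies a neighborhood of the zero in $W$ with a neighborhood of $o$ in $O$, on which
$$\Phi(r,y_+,y_-)=\bigl((r,\ \mu y_+,\ \nu^{-1}y_-),\ (-r,\ \mu^{-1}y_+,\ \nu y_-)\bigr).$$
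Here $\mu$ and $\nu$ are diagonal matrices depending on $r$, with diagonal entries greater than $1$ for $r$ small. Join $\Phi$ by the straight-line homotopy to
$$\Psi(r,y_+,y_-)=\bigl((r,y_+,0),\ (0,0,y_-)\bigr).$$
The homotopy stays in $O\times O$, since nonnegative diagonal matrices preserve $Q_\pm$. At each time the difference of its two components is $(r,y_+,-y_-)$ multiplied by a positive diagonal matrix, so only $o$ is sent to the diagonal.

By (1) and Lemma 3.1, the zero of $v|W$ has index $1$ mod 2. Thus $e|W$ has value $1$ on the fundamental class in $H_d(W,\,W\setminus(\{o\}\times\mathbb P^i))$. The restriction of $e$ in Step 2 is therefore nonzero. ∎

## 4. The Deligne-Grothendieck axioms

We can now prove the theorem of Fu and McCrory.

**4.1 Theorem.** *For each $i\ge0$ there is exactly one family of homomorphisms $w_i:F(X)\to H_i(X;\mathbb Z/2)$, defined for all subanalytic sets $X$, such that*

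1. *$f_*w_i(\alpha)=w_i(f_*\alpha)$ for every subanalytic map $f:X\to Y$ and every $\alpha\in F(X)$;*
2. *$w_i(1_X)=[X]\frown w^{d-i}(X)$ for every compact analytic $d$-manifold $X$.*

*Proof.* The classes (2.4) are homomorphisms by (2.5). They satisfy (1) by (2.6) and (2) by (3.2), both sides of (2) being zero for $i>d$.

For uniqueness we follow [FMc]. It suffices to show that every $\alpha\in F(X)$ is a sum of functions $f_*1_V$, with $V$ a compact analytic manifold and $f:V\to X$ subanalytic. We use induction on the dimension $k$ of $Z=\operatorname{spt}\alpha$, starting from $\alpha=0$.

Thom's theorem [T, III.2] says that each mod 2 homology class of a finite polyhedron is the image of the fundamental class of a closed smooth manifold under a continuous map. So we may write $w_k(\alpha)=f_*[V]$ in $H_k(Z)$, with $\dim V=k$. Give $V$ an analytic structure [H, 4.7.1]. By simplicial approximation with respect to subanalytic triangulations, we may take $f:V\to Z$ subanalytic.

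The function $\beta=\alpha+f_*1_V$ belongs to $F(Z)$, and $w_k(\beta)=0$ in $H_k(Z)$ by (1) and (2). Triangulate $Z$ by $K$ with $\beta\in CF(K)$. Since $K'$ has no $(k+1)$-simplices, the cycle $s_k^K(\beta)$ is itself zero. Hence $\beta$ vanishes on every $k$-simplex, so $\dim\operatorname{spt}\beta<k$ and the induction applies. ∎

The comparison with Chern classes [FMc, 4.14] is a formal consequence. Recall that the Chern-MacPherson classes $c_i$ are additive, commute with proper holomorphic pushforward, and are dual to the usual Chern classes on compact complex manifolds ([M], [F2]).

**4.2 Corollary.** *Let $\varphi$ be an integer-valued, complex analytically constructible function with compact support in a complex analytic variety $X$. Its reduction $\alpha$ mod 2 is Euler, $w_{2i}(\alpha)$ is the reduction of $c_i(\varphi)$, and $w_{2i+1}(\alpha)=0$.*

*Proof.* By resolution of singularities and induction on dimension, $\varphi$ is an integer combination of functions $f_*1_V$, with $V$ a compact complex manifold and $f$ holomorphic. By additivity and naturality it suffices to treat $1_V$ on $V$. There the assertion holds because the total Chern class of a complex vector bundle reduces to its total Stiefel-Whitney class [MS, §14]. ∎

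## 5. The conormal formula

Finally we show that the classes (2.4) are given by the formula which Fu and McCrory take as their definition. Only this section uses characteristic cycles.

Let $M$ be an analytic $n$-manifold, and let $a$ denote the antipodal map. The mod 2 characteristic cycle $CC(\beta)$ of $\beta\in CF(M)$ is a conic subanalytic $n$-cycle in $T^*M$. We quote three of its properties [KS, §§9.4, 9.5, 9.7]:

- (i) $CC(\beta)$ is additive in $\beta$ and lies over $\operatorname{spt}\beta$;
- (ii) $a_*CC(\beta)=CC(D\beta)$;
- (iii) the intersection number of $CC(\beta)$ with the zero section is $\chi(\beta)$.

Suppose $\alpha$ is Euler and $X=\operatorname{spt}\alpha$ has dimension less than $n$. Then $CC(\alpha)$ is the cone over an $(n-1)$-cycle in $\mathbb PT^*M|X$. By [F1, 4.7] this is the projectivized conormal cycle $\mathbb PN^*(\alpha)$ of [FMc]. Let $\ell$ be the tautological line bundle on $\mathbb PT^*M$, and put
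$$\gamma^k=w^k(T^*M/\ell)=\sum_j w^1(\ell)^{k-j}\smile w^j(M).$$
We write $\pi$ for each projection to $X$.

**5.1 Proposition.** *For $0\le i<n$,*
$$w_i(\alpha)=\pi_*\bigl([\mathbb PN^*(\alpha)]\frown\gamma^{n-1-i}\bigr).$$

*Proof.* Triangulate $X$ by $K$ with $\alpha\in CF(K)$, and let $E$ be the unit disc bundle of $T^*M|X$ in an analytic metric. Triangulate $E$ compatibly with the zero section, the sphere bundle and the cycles $CC(1_\sigma)$, $\sigma\in K$. By lifting a sufficiently subdivided ordered triangulation of $E/a$, we may arrange that $a$ preserves the simplices and the order of their vertices. For $\beta\in CF(K)$, the cycle $CC(\beta)$ then becomes a singular chain $c(\beta)$ of $E$, with boundary in the sphere bundle. It is linear in $\beta$, and $a_\#c(\beta)=c(D\beta)$.

As in Steenrod's construction of the squares, choose hemisphere chains $b_j$ in $S^j\subset S^\infty$, with $b_0$ a point and $\partial b_{j+1}=b_j+a_\#b_j$. Let $\rho$ be the quotient map of $E\times S^\infty$ by $a\times a$. Its target is the disc bundle of $T^*M\otimes\lambda$ over $X\times\mathbb P^\infty$. Let $\theta$ be a Thom cocycle of this bundle, and set
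$$u_j(\beta)=\pi_\#\bigl(\rho_\#(c(\beta)\times b_j)\frown\theta\bigr)\in C_j(X).$$
Since $\rho_\#(c\times a_\#b_j)=\rho_\#(a_\#c\times b_j)$, property (ii) gives $\partial u_{j+1}=u_j\Lambda$. Property (iii) gives $\deg u=\chi$, and by (i) the chain $u(1_\sigma)$ lies in $\bar\sigma$. Lemma 2.3 now shows that $w_i(\alpha)=[u_i(\alpha)]$.

The chain $\rho_\#(c(\alpha)\times b_i)$ represents the quotient cycle $(CC(\alpha)\times S^i)/(a\times a)$. This is the image of the disc bundle of $\ell\otimes\lambda$ over $\mathbb PN^*(\alpha)\times\mathbb P^i$. There $\theta$ pulls back to the product of the Thom class of $\ell\otimes\lambda$ with
$$w^{n-1}\bigl((T^*M/\ell)\otimes\lambda\bigr)=\sum_j\gamma^{n-1-j}\times w^1(\lambda)^j .$$
After capping, only the term $j=i$ survives projection to $X$, and it gives the stated formula. ∎

*Remark.* The hypothesis $\dim X<n$ is needed in (5.1), since for compact $M$ the conormal cycle of $1_M$ is zero. It can always be achieved by replacing $M$ with $M\times\mathbb R$. Theorem 4.1 requires no such hypothesis.
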